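\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\TC}{\textsf{TC}}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Proof of the Characterization of\\ Temporally Connected Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casteigts, D\"oring, and Morawietz (2025) determined which degree sequences belong to a graph, or a multigraph, whose edges can be ordered in time so that every vertex reaches every other. We give a short proof of both characterizations at once. Beyond the classical bound of $2n-4$ edges, all the necessary conditions follow from one counting lemma. Sufficiency follows from a Havel--Hakimi induction that ends in one explicit construction. The proof uses no theorem on packing spanning trees, no structure theorem for minimum gossip graphs, and no Erd\H{o}s--Gallai inequalities. It also yields a linear-time algorithm that builds the realization and its labeling.
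\end{abstract}

\section{Introduction}

In the gossip problem, each of $n$ agents holds a secret, and two agents who call each other share all the secrets they know. Informing everybody of everything takes at least $2n-4$ calls~\cite{BS72,HMS72}. If the calls are prescribed as the edges of a graph and only their order is free, the task is to label the edges with times so that the graph becomes \emph{temporally connected} (\TC). G\"obel, Cerdeira, and Veldman~\cite{GCV91} showed that deciding whether this is possible is NP-complete. They also described the positive instances with exactly $2n-4$ edges, each of which is organized around a $4$-cycle (see also~\cite{Bumby81}). Recent work revisits this structure theory~\cite{CCS26} and uses it for parameterized recognition algorithms~\cite{KMMMS26}.

Casteigts, D\"oring, and Morawietz~\cite{CDM25} prescribed only the number of calls of each agent, in the tradition of the realization theorems of Erd\H{o}s and Gallai~\cite{EG60} and of Havel and Hakimi~\cite{Havel55,Hakimi62}. They found that the answer then depends on a few inequalities. Their proof, the only one we know of, is a long case analysis that rests on several structural theorems. The purpose of this paper is to give a short and elementary one.

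\subsection{Main results}

Throughout, $\dd=(d_1,\dots,d_n)$ is a non-increasing sequence of non-negative integers and $m=\frac12\sum_i d_i$. We reprove the following two theorems of~\cite{CDM25}; the terms are defined in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:simple}
A graphical sequence $\dd$ has a \TC-realizable simple realization if and only if it satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $m=2n-4$, $d_n\ge 2$, and $d_1<n-1$;
\item[(B)] $m\ge 2n-3$ and, if $n\ge 3$, also $d_{n-1}\ge 2$ and $d_n\ge 1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:multi}
A multigraphical sequence $\dd$ has a \TC-realizable multigraph realization if and only if it satisfies (A) without the requirement $d_1<n-1$, or satisfies (B).
\end{theorem}

The algorithmic results of~\cite{CDM25} follow as well: the conditions can be tested in $\Oh(n)$ time, and a labeled realization can be built in $\Oh(n+m)$ time (Theorem~\ref{thm:algo}).

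\subsection{Technical overview}

The proof in~\cite{CDM25} goes through two intermediate characterizations. One concerns realizations with two spanning trees that share at most one edge, and the other concerns realizations with a central $4$-cycle. Each has its own cases, gadgets, and inductions, and each is then extended to multigraphs. The argument invokes the theorem on realizations with two edge-disjoint spanning trees~\cite{Kundu74,KW76,GLL12}, the Erd\H{o}s--Gallai theorem, and the structure theorem of~\cite{GCV91}. Our proof uses none of these, and has three steps.

\begin{enumerate}
\item \emph{One obstruction} (Section~\ref{sec:nec}). Call a vertex set light if it meets fewer than two edges per vertex. In a temporally connected graph, two disjoint light sets must be adjacent. This excludes two leaves, and for $m=2n-4$ it excludes a leaf and a universal vertex.
\item \emph{One construction} (Section~\ref{sec:constr}). If $m\le 2n-3$ and no degree equals $2$, we write down a realization and its labeling directly. It consists of a core, which is an edge or a $4$-cycle, a cycle through all other vertices, and a forest.
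\item \emph{One reduction} (Section~\ref{sec:char}). Apart from trivial sequences, in every other case laying off the smallest degree greater than $1$ preserves the conditions. The theorem is thus its own induction hypothesis, and no spanning trees need to be carried along.
\end{enumerate}

Several ingredients are not ours. Gathering all secrets in an edge or a $4$-cycle and then broadcasting them is classical, as is adding an agent who makes the first and the last call~\cite{BS72,HS74}. Laying off small degrees is already used in~\cite{CDM25}, where cycles attached to a hub also serve as gadgets for vertices of degree $3$. The argument against two leaves in~\cite{CDM25} is the singleton case of our Lemma~\ref{lem:light}. Our forest is the usual breadth-first forest with prescribed degrees, and our cycle is the standard Hamiltonian cycle in the square of a path. What is new, to our knowledge, is the lemma on light sets and the observation that this forest and this cycle together settle all the cases that laying off does not.

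\section{Definitions and Two Classical Results}\label{sec:defs}

Multigraphs have no loops. A \emph{leaf} is a vertex of degree $1$. A \emph{realization} of $\dd$ is a multigraph with degree sequence $\dd$. The sequence is \emph{multigraphical} if it has a realization, and \emph{graphical} if it has a simple one. We treat both theorems together, and speak of the \emph{simple setting} and the \emph{multigraph setting}. In the simple setting all realizations are required to be simple.

\subsection{Temporal connectivity}

A multigraph is \emph{\TC-realizable} if each edge can be given one time label, with distinct labels on edges that share an end, so that for all vertices $u,v$ some path from $u$ to $v$ has increasing labels. Parallel edges model several labels on one edge. A sequence is \emph{\TC-realizable} if one of its realizations is.

Breaking ties between labels destroys no increasing path. We may therefore replace labelings by \emph{schedules}, that is, linear orders of the edges, and we write $\lambda(e)$ for the position of $e$. Think of the edges as calls made in this order. A vertex $v$ learns the secret of $u$ exactly when there is an increasing path from $u$ to $v$. Hence a multigraph is \TC-realizable if and only if it has a \emph{complete} schedule, one after which every vertex knows every secret.

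\begin{theorem}[\cite{BS72,HMS72}]\label{thm:gossip}
A \TC-realizable multigraph on $n$ vertices has at least $2n-4$ edges.
\end{theorem}

\subsection{Laying off a degree}

\begin{definition}
To \emph{lay off} an entry $\delta$ of $\dd$, delete it and lower the remaining entries as follows. In the simple setting, subtract $1$ from each of the $\delta$ largest. In the multigraph setting, repeat $\delta$ times: subtract $1$ from a currently largest entry. The result, sorted, is the \emph{residual sequence}.
\end{definition}

\begin{lemma}[\cite{Havel55,Hakimi62,KW73,BH76}]\label{lem:HH}
Laying off an entry of a (multi)graphical sequence with $n\ge2$ gives a (multi)graphical sequence.
\end{lemma}

These two results, both also used in~\cite{CDM25}, are all that we need for Theorems~\ref{thm:simple} and~\ref{thm:multi}. For completeness, the appendix recalls their standard proofs.

We call $\dd$ \emph{admissible} if it is graphical and satisfies the condition of Theorem~\ref{thm:simple} (in the simple setting), or is multigraphical and satisfies that of Theorem~\ref{thm:multi} (in the multigraph setting). Its \emph{type} is (A) if $m=2n-4$, and (B) otherwise. We have to show that $\dd$ is \TC-realizable if and only if it is admissible.

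\section{Light Sets and the Necessary Conditions}\label{sec:nec}

This section proves the forward direction of both theorems.

\begin{proposition}\label{prop:nec}
Every \TC-realizable sequence is admissible.
\end{proposition}

An edge \emph{meets} a vertex set if it has an end in it. A non-empty set $X\subsetneq V$ is \emph{light} if fewer than $2|X|$ edges meet it.

\begin{lemma}\label{lem:light}
In a \TC-realizable multigraph, any two disjoint light sets are joined by an edge.
\end{lemma}

\begin{proof}
Fix a complete schedule, and let $X$ be light. Connecting every vertex of $X$ to $V\setminus X$ takes at least $|X|$ edges that meet $X$, as one sees by contracting $V\setminus X$ to a single vertex. So we may let $t_X$ be the time of the $|X|$-th edge that meets $X$. Fewer than $|X|$ such edges come before $t_X$ and, since $X$ is light, fewer than $|X|$ come after $t_X$.

Now let $X$ and $Y$ be disjoint and light, named so that $t_X\ge t_Y$. By the above, some $x\in X$ is not connected to $V\setminus X$ by the edges before $t_X$, and some $y\in Y$ is not connected to $V\setminus Y$ by the edges after $t_Y$. On an increasing path from $x$ to $y$, let $e$ be the first edge that leaves $X$, and let $f$ be the last edge that enters $Y$. Then
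\[
\lambda(e)\ge t_X\ge t_Y\ge\lambda(f).
\]
But $f$ cannot precede $e$ on the path, because $X$ and $Y$ are disjoint. So $e=f$, and this edge joins $X$ to $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Let $G$ be a \TC-realizable realization of $\dd$. It is connected, which gives (B) if $n\le2$. Let $n\ge3$. Then $d_n\ge1$, and $m\ge2n-4$ by Theorem~\ref{thm:gossip}. Two leaves would be non-adjacent light singletons, so $d_{n-1}\ge2$ by Lemma~\ref{lem:light}. This gives (B) if $m\ge2n-3$.

Let $m=2n-4$. If $x$ is a leaf with neighbor $y$, then $V\setminus\{x,y\}$ is met by $m-1<2(n-2)$ edges. This set and $\{x\}$ are light and non-adjacent, which is impossible. Hence $d_n\ge2$.

Finally, suppose that $G$ is simple and has a vertex $v$ of degree $n-1$. Then $G-v$ has $n-1$ vertices and $n-3$ edges, so at least two of its components are trees. Such a component with $k$ vertices is met by $(k-1)+k$ edges of $G$. Again we have two non-adjacent light sets, so $d_1<n-1$.
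\end{proof}

\section{Realizations of Terminal Sequences}\label{sec:constr}

For an admissible sequence with $n\ge3$, let $\delta$ be its smallest entry greater than $1$. All entries are at least $\delta$, except possibly $d_n=1$. Call an admissible sequence \emph{terminal} if
\[
n\le2,\qquad\text{or}\qquad \dd=(2,2,2,2),\qquad\text{or}\qquad \delta\ge3\ \text{ and }\ m\le2n-3.
\]

\begin{proposition}\label{prop:terminal}
Every terminal sequence is \TC-realizable.
\end{proposition}

\begin{proof}
If $n\le2$, the realization is connected and any schedule is complete. A $4$-cycle is scheduled completely by taking two opposite edges and then the other two. So let $\delta\ge3$ and $m\le2n-3$, and take vertices $v_1,\dots,v_n$ with target degrees $d(v_i)=d_i$.

\medskip\noindent\emph{Core and slots.}
If $m=2n-3$, let the \emph{core} $C$ be the edge $v_1v_n$. If $m=2n-4$, then $3n\le 2m$ gives $n\ge8$, and we let $C$ be the cycle $v_1v_2v_3v_4$. Let $u_1,\dots,u_r$ be the other vertices, in non-increasing order of target degree. In both cases $d(u_i)\ge3$ for all $i$, and $m=|E(C)|+2r$.

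Give each core vertex $v$ exactly $d(v)-\deg_C(v)$ \emph{slots}, and give each $u_i$ exactly $d(u_i)-3$ slots. The total number of slots is $2m-2|E(C)|-3r=r$. List the slots of the core first, then those of $u_1$, those of $u_2$, and so on. Let $p_j$ be the owner of the $j$-th slot.

The core has at least four slots if it is a cycle, and $d_1+d_n-2$ slots if it is an edge. So it has at least three, unless $d_1=3$ and $d_n=1$. In that case it has two and no $u_i$ has any, so $r=2$ and $\dd=(3,3,3,1)$. Moreover, if $u_i$ has a slot, then so do $u_1,\dots,u_{i-1}$. Therefore
\begin{equation}\label{eq:gap}
p_1,p_2\in V(C),\qquad\text{and}\qquad p_j=u_i\ \text{ implies }\ j\ge i+3.
\end{equation}

\noindent\emph{The graph.}
Let $P=u_2u_4u_6\cdots u_5u_3u_1$ be the path that visits the even indices in increasing order and then the odd indices in decreasing order. The \emph{rim} is the cycle formed by $P$ and one more edge $u_1u_2$. Let $G$ consist of the core, the rim, and the \emph{spokes} $p_ju_j$ for $1\le j\le r$.

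Each slot adds one to the degree of its owner, and each $u_j$ has in addition two rim edges and its own spoke. So $G$ realizes $\dd$. Neighbors on the rim have indices that differ by at most $2$, so by~\eqref{eq:gap} no spoke is a loop or is parallel to another edge. Thus $G$ is simple if $r\ge3$. The only remaining sequence is $(3,3,3,1)$, which is not graphical and so occurs only in the multigraph setting.

\medskip\noindent\emph{The schedule.}
Order the edges in three phases:
\begin{enumerate}
\item the edges of $P$ from $u_2$ to $u_1$, and then the spoke $u_1p_1$;
\item a complete schedule of the core;
\item the spoke $p_2u_2$, the extra rim edge $u_2u_1$, and then $p_3u_3,\dots,p_ru_r$.
\end{enumerate}
After the first phase, the core vertex $p_1$ knows the secrets of all the $u_j$. After the second, every core vertex knows every secret. By~\eqref{eq:gap}, the third phase passes all secrets to $u_2,u_1,u_3,\dots,u_r$ in turn.
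\end{proof}

For example, for $\dd=(5,4,3,3,3,3,1)$ the core is $v_1v_7$, the slots belong to $v_1,v_1,v_1,v_1,u_1$, and the schedule is
\[
u_2u_4,\ u_4u_5,\ u_5u_3,\ u_3u_1,\ u_1v_1;\qquad v_1v_7;\qquad v_1u_2,\ u_2u_1,\ v_1u_3,\ v_1u_4,\ u_1u_5.
\]

\section{Proof of the Characterizations}\label{sec:char}

It remains to reduce every admissible sequence to a terminal one.

\begin{lemma}\label{lem:reduce}
If $\dd$ is admissible and not terminal, then laying off $\delta$ gives an admissible sequence.
\end{lemma}

\begin{proof}
The residual sequence $\dd'$ is (multi)graphical by Lemma~\ref{lem:HH}. It has $n'=n-1$ entries and $m'=m-\delta$ edges. We check that it satisfies the condition of the same type as $\dd$.

\medskip\noindent\emph{Number of edges.}
If $\delta=2$, then $m'-2n'=m-2n$. If $\delta\ge3$, then $m\ge2n-2$ because $\dd$ is not terminal, and we need $m'\ge2n'-3=2n-5$. This is clear for $\delta=3$. For $\delta\ge4$ it follows from
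\[
2m'\ge(n-1)\delta+1-2\delta>4(n-3).
\]
If $\dd$ has type (B) and $n=3$, nothing more is required. In type (A), $n\le4$ forces the terminal sequence $(2,2,2,2)$. So from now on $n\ge4$ in type (B), and $n\ge5$ in type (A). In both types this gives $m'\ge n'$.

\medskip\noindent\emph{Smallest degrees.}
It suffices to show that $1$ is subtracted only from entries that are at least $3$.
\begin{itemize}
\item In the multigraph setting, subtracting from an entry that is at most $2$ would leave all entries at most $2$ and one of them smaller. This contradicts $m'\ge n'$.
\item In the simple setting with $\delta\ge3$, only a leaf has degree below $3$. If there is a leaf, then some other vertex is not adjacent to it, so $\delta\le n-2$. Hence the leaf is not among the $\delta$ largest remaining entries.
\item In the simple setting with $\delta=2$, we need $d_2\ge3$. Otherwise $d_1\ge2m-2(n-1)$. This is at least $2n-4\ge n$ in type (B), and equals $2n-6\ge n-1$ in type (A). Both are impossible.
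\end{itemize}

\noindent\emph{Largest degree.}
This matters only for type (A) in the simple setting, where $\delta=2$ and $d'_1\le\max(d_1-1,d_3)$. We have $d_1-1\le n-3$. Also $d_3\le n-3$, since otherwise $2m\ge3(n-2)+2(n-3)>4n-8$. Hence $d'_1<n'-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:simple} and~\ref{thm:multi}]
$(\Rightarrow)$ This is Proposition~\ref{prop:nec}.

$(\Leftarrow)$ Let $\dd$ be admissible; we use induction on $n$. If $\dd$ is terminal, apply Proposition~\ref{prop:terminal}. Otherwise lay off $\delta$. By Lemma~\ref{lem:reduce} and induction, the residual sequence has a realization $G'$ with a complete schedule. Add a new vertex $w$ and, for each of the $\delta$ subtractions, an edge from $w$ to the vertex whose entry was lowered. The result realizes $\dd$, and it is simple in the simple setting.

Schedule one of the $\delta\ge2$ new edges before all edges of $G'$, and the others after them. The first call places the secret of $w$ in $G'$. The schedule of $G'$ then spreads all secrets throughout $G'$, and the last call brings them to $w$.
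\end{proof}

\section{A Linear-Time Algorithm}\label{sec:algo}

The proof can be run as it stands. As usual, we count arithmetic operations at unit cost.

\begin{theorem}\label{thm:algo}
In either setting, one can decide in $\Oh(n)$ time whether $\dd$ is \TC-realizable. If it is, a realization with a complete schedule can be computed in $\Oh(n+m)$ time.
\end{theorem}

\begin{proof}
Conditions (A) and (B) take $\Oh(n)$ time to check. If the input is not known to be (multi)graphical, we first test this in $\Oh(n)$ time. For multigraphs the degree sum must be even and $d_1\le m$~\cite{Hakimi62}. For simple graphs the sum must be even and $\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}\min(k,d_i)$ for all $k$~\cite{EG60}, which can be checked with prefix sums and one moving pointer.

For the construction, group the vertices into buckets by current degree, and keep the non-empty buckets in a sorted doubly linked list. Lowering a degree by $1$ moves a vertex to a neighboring bucket, created if necessary, in constant time. The vertex to be laid off lies in one of the last two buckets, and $\delta$ vertices of largest degree can be read off in $\Oh(\delta)$ time. So each laying-off step takes $\Oh(\delta)$ time and determines $\delta$ edges.

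When the sequence becomes terminal, we write down the schedule of Proposition~\ref{prop:terminal} in linear time. We then restore the removed vertices in reverse order, each time adding one edge at the front of the schedule and the others at its end. Finally, each edge is labeled with its position.
\end{proof}

\section{Conclusion}

Both characterizations of~\cite{CDM25} follow from one obstruction, one construction, and one reduction. The spanning trees on which the original proof is built can be read off afterwards. In Proposition~\ref{prop:terminal}, the first and third phases each become a spanning tree when the core edge, or three edges of the core cycle, are added. Each restored vertex then extends both trees by one edge. Since Lemma~\ref{lem:light} holds for any number of edges, it may also be useful for variants of the problem, such as realizations that must contain or avoid prescribed edges.

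\begin{thebibliography}{99}\small

\bibitem{BS72} B.~Baker and R.~Shostak. Gossips and telephones. \emph{Discrete Math.}, 2:191--193, 1972.

\bibitem{BH76} F.~Boesch and F.~Harary. Line removal algorithms for graphs and their degree lists. \emph{IEEE Trans. Circuits Syst.}, 23:778--782, 1976.

\bibitem{Bumby81} R.~T. Bumby. A problem with telephones. \emph{SIAM J. Algebraic Discrete Methods}, 2:13--18, 1981.

\bibitem{CCS26} D.~Carnevale, A.~Casteigts, and D.~Schindl. Structural lemmas on temporal connectivity. arXiv:2606.15606, 2026.

\bibitem{CDM25} A.~Casteigts, M.~D\"oring, and N.~Morawietz. Realization of temporally connected graphs based on degree sequences. In \emph{ISAAC 2025}, LIPIcs 359, article 17. Full version: arXiv:2504.17743.

\bibitem{EG60} P.~Erd\H{o}s and T.~Gallai. Graphs with prescribed degrees of vertices (in Hungarian). \emph{Mat. Lapok}, 11:264--274, 1960.

\bibitem{GCV91} F.~G\"obel, J.~O. Cerdeira, and H.~J. Veldman. Label-connected graphs and the gossip problem. \emph{Discrete Math.}, 87:29--40, 1991.

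\bibitem{GLL12} X.~Gu, H.-J. Lai, and Y.~Liang. Multigraphic degree sequences and supereulerian graphs, disjoint spanning trees. \emph{Appl. Math. Lett.}, 25:1426--1429, 2012.

\bibitem{HMS72} A.~Hajnal, E.~C. Milner, and E.~Szemer\'edi. A cure for the telephone disease. \emph{Canad. Math. Bull.}, 15:447--450, 1972.

\bibitem{Hakimi62} S.~L. Hakimi. On realizability of a set of integers as degrees of the vertices of a linear graph.~I. \emph{J. Soc. Indust. Appl. Math.}, 10:496--506, 1962.

\bibitem{HS74} F.~Harary and A.~J. Schwenk. The communication problem on graphs and digraphs. \emph{J. Franklin Inst.}, 297:491--495, 1974.

\bibitem{Havel55} V.~Havel. A remark on the existence of finite graphs (in Czech). \emph{\v{C}asopis P\v{e}st. Mat.}, 80:477--480, 1955.

\bibitem{KMMMS26} R.~Klasing, G.~B. Mertzios, H.~Molter, N.~Morawietz, and P.~G. Spirakis. Recognizing label-connected graphs. arXiv:2611.05144, 2026.

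\bibitem{KW73} D.~J. Kleitman and D.~L. Wang. Algorithms for constructing graphs and digraphs with given valences and factors. \emph{Discrete Math.}, 6:79--88, 1973.

\bibitem{KW76} D.~J. Kleitman and D.~L. Wang. Decomposition of a graph realizing a degree sequence into disjoint spanning trees. \emph{SIAM J. Appl. Math.}, 30:206--221, 1976.

\bibitem{Kundu74} S.~Kundu. Disjoint representation of tree realizable sequences. \emph{SIAM J. Appl. Math.}, 26:103--107, 1974.

\end{thebibliography}

\appendix
\section{Proofs of the Two Classical Results}

Nothing in this appendix is new. The first proof is the usual switching argument, and the second is that of Baker and Shostak~\cite{BS72}.

\begin{proof}[Proof of Lemma~\ref{lem:HH}]
Let $w$ be the vertex that is laid off. In the simple setting, let $S$ consist of $\deg w$ other vertices of largest degree, and choose a realization in which $w$ has as many neighbors in $S$ as possible. If some $v\in S$ is not adjacent to $w$, then $w$ has a neighbor $x\notin S$. Since $\deg v\ge\deg x$, and $w$ is adjacent to $x$ but not to $v$, some neighbor $y\ne x$ of $v$ is not adjacent to $x$. Replacing $wx,vy$ by $wv,xy$ improves the realization. So the neighborhood of $w$ is $S$, and we delete $w$.

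In the multigraph setting, let $\deg w>0$ and let $v\ne w$ have largest degree. If there is no edge $wv$, then $w$ has a neighbor $x\ne v$, and $v$ has a neighbor $y\ne x$ because $\deg v\ge\deg x$. The same replacement creates an edge $wv$. Delete one edge $wv$, and repeat until $w$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gossip}]
Take a complete schedule with $m\le2n-5$ and $n$ minimum. Connectivity gives $n\ge4$.

\emph{There is no non-trivial closed increasing walk.} Suppose that $v,e_1,x_1,\dots,x_{k-1},e_k,v$ is a shortest one, so $k\ge2$ and no $x_i$ equals $v$. Let the \emph{substitute} of $v$ be $x_1$ at first, and let this role pass from $x_{i-1}$ to $x_i$ at the call $e_i$, for $2\le i\le k-1$. Delete $v$, $e_1$, and $e_k$, hand every other call of $v$ to its current substitute, and discard loops. Ignore the secret of $v$. By induction on time, every remaining vertex knows at least what it knew in the old schedule, and the substitute knows at least what $v$ knew. This is a smaller counterexample.

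\emph{A call that is last for one end is last for the other.} If $uv$ is last for $v$ and $ux$ comes later, then an increasing path from $x$ to $v$ yields an increasing walk from $x$ to $u$ that ends by time $\lambda(uv)$. The edge $ux$ closes this walk, a contradiction. So the last calls form a perfect matching, and by symmetry so do the first calls. The two matchings are disjoint, since a common edge would be a component. The other at most $n-5$ edges form a spanning subgraph $M$ with at least five components.

Fix a vertex $v$. Let $T^+$ consist of the $n-1$ calls at which another vertex first learns the secret of $v$, and define $T^-$ in the same way for the reversed schedule. Their edges lie on increasing paths from $v$ and to $v$, respectively. A common edge not incident with $v$ would give a closed increasing walk, so
\[
2n-5\ge|T^+\cup T^-|\ge2n-2-\deg v.
\]
Hence all degrees are at least $3$, and every component of $M$ has an edge. A first call can only begin an increasing path, and a last call can only end one. So $T^+\cup T^-$ uses edges of at most three components of $M$, namely those of $v$ and of its first and last partners. At least two edges are therefore unused, and the inequality improves to $\deg v\ge5$. As $v$ was arbitrary, this contradicts $m\le2n-5$.
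\end{proof}

\end{document}
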